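# Frame, lifted-graphic and quasi-graphic matroids are monadically definable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classes of frame, lifted-graphic and quasi-graphic matroids are each defined by a sentence of monadic second-order logic. This settles three conjectures of Funk, Mayhew and Newman. We prove the same for the gain-graphic matroids over any finite group. We also determine exactly which virtually abelian groups have a definable class of gain-graphic matroids. The main tool is a single formula that recovers every biased-graph representation of every 3-connected frame matroid.

## 1. Introduction

In the monadic second-order logic of matroids (MSO), variables range over subsets of the ground set, and the atomic formulas express inclusion and independence. CMSO also has the predicates |X| ≡ p mod q. A class is *definable* in one of these logics if it is the class of models of one sentence. We write 𝓜(Γ) for the class of gain-graphic matroids over a group Γ.

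### Previous results

A minor-closed class with finitely many excluded minors, such as the class of graphic matroids, is MSO-definable [14]. The class of representable matroids is not [15]. Funk, Mayhew and Newman [12] proved that bicircular matroids are MSO-definable. They conjectured the same for frame matroids (their Conjecture 1.1), lifted-graphic matroids and quasi-graphic matroids. The first two classes have infinitely many excluded minors [4] and cannot be recognised with polynomially many rank queries [5].

Funk, Matthews and Mayhew [11] studied which groups Γ make 𝓜(Γ) definable. They proved two necessary conditions: Γ must be uniformly locally finite, and its conviviality graphs must be finite (see Section 7). They also announced, without proof, definability for finite groups and, in work with Ben-Shahar, for some infinite groups such as ℤ₂^ℕ. These announcements rest on a monadic reconstruction of biased graphs, to be derived from a lengthy structure theorem described as work in progress. I know of no published proof, and the arguments here use no such structure theorem.

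### New results

**Theorem A.** *The classes of frame matroids, lifted-graphic matroids and quasi-graphic matroids are each MSO-definable.*

For biased graphs, MSO and CMSO quantify over sets of vertices and sets of edges, and have predicates for incidence and for being a balanced cycle. If F is a finite group and N is a normal subgroup, the *fibre power* is

F^[N] = {(f₁, f₂, …) ∈ F^ℕ : f₁N = f₂N = ⋯}.

Thus F^[1] ≅ F and F^[F] = F^ℕ.

**Theorem B.**

1. *For every group Γ, the class 𝓜(Γ) is MSO-definable if and only if the class of Γ-gainable biased graphs is. The same holds for CMSO.*
2. *𝓜(Γ) is MSO-definable for every finite group Γ, and more generally for every fibre power.*

**Theorem C.** *Suppose Γ is virtually abelian or, more generally, has a finite-index subgroup whose derived subgroup is finite. The following are equivalent.*

1. *𝓜(Γ) is MSO-definable.*
2. *𝓜(Γ) is CMSO-definable.*
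3. *Γ is locally finite and, up to isomorphism, has the same finite subgroups as B^(ℕ) ⋊ H, for some finite group H and finite H-module B.*

Here B^(ℕ) is the direct sum of countably many copies of B. In particular, for abelian Γ the class 𝓜(Γ) is definable exactly when Γ has finite exponent. The proof also gives a new obstruction to definability. It shows that an infinite extraspecial group can satisfy both necessary conditions of [11] while its class of matroids is not definable. We do not classify all groups, but Theorem B(1) reduces that problem to one about biased graphs.

## 2. Preliminaries

Matroid terminology follows [16], and λ(X) = r(X) + r(E−X) − r(E). Graphs may have loops and parallel edges. Graphs representing matroids have no isolated vertices. We identify subgraphs with their edge sets. The *star* of a vertex is the set of edges incident with it.

A *biased graph* (G,𝓑) is a graph with a set 𝓑 of *balanced* cycles such that no theta subgraph contains exactly two balanced cycles. An edge set is balanced if all its cycles are. A *joint* is an unbalanced loop. A vertex is *blocking* if it lies on every unbalanced cycle. The biased graph is *Γ-gainable* if its oriented edges can be given gains in Γ so that the balanced cycles are exactly those with product 1.

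A *representation* (G,𝓑,𝓛,𝓕) is a biased graph with a partition of its unbalanced cycles into 𝓛 and 𝓕 such that every cycle in 𝓛 shares a vertex with every cycle in 𝓕. It represents the matroid on E(G) whose circuits are:

- the balanced cycles;
- the thetas and tight handcuffs with no balanced cycle;
- the loose handcuffs with both cycles in 𝓕;
- the unions of two vertex-disjoint cycles in 𝓛.

Taking 𝓛 = ∅ gives the *frame matroid* F(G,𝓑). Taking 𝓕 = ∅ gives the *lifted-graphic* matroids, which are exactly the elementary lifts of graphic matroids [19]. The class 𝓜(Γ) consists of the frame matroids of Γ-gainable biased graphs.

Quasi-graphic matroids were introduced in [13]. By [3, Theorem 1.1], a connected matroid is quasi-graphic if and only if it has a representation. A matroid is frame, is in 𝓜(Γ), or is quasi-graphic if and only if each of its components has that property.

Let b(X) be the number of balanced components of G[X], and let r_G be the rank function of the cycle matroid M(G). Put ε(X) = 0 if X is balanced and ε(X) = 1 otherwise. The rank function of the represented matroid is [3]

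r(X) = |V(X)| − b(X) if X contains a cycle of 𝓕, and r(X) = r_G(X) + ε(X) otherwise.

In a frame matroid the first formula holds for all X. We use three immediate consequences of these descriptions.

**(R1)** We have r(X) ≤ |V(X)|. If G[X] is connected, then r(X) = |V(X)| − 1 + ε(X).

**(R2)** The closure of a balanced set is balanced. In particular, a connected subgraph is balanced if all fundamental cycles of one of its spanning trees are.

**(R3)** If 𝓛 = ∅, or if X contains a cycle of 𝓕, then each circuit in X lies in one component of G[X].

Circuits, cocircuits, components, minors, the condition λ(X) = 1, 3-connectivity and being graphic are all expressible in MSO [12, 14]. Our sentences tacitly include the matroid axioms. A *parameter* is a free set variable that will eventually be quantified existentially.

Suppose a formula defines a family of non-empty sets, with each element in one or two members. This family is the set of stars of a graph G, and we can quantify over its vertices. If G is connected, we can also quantify over sets of vertices. To do so, choose a rooted spanning tree, code each non-root vertex by its parent edge, and use one extra bit for the root. Declare a cycle balanced when it is a circuit. Then every MSO or CMSO statement about the resulting graph and its balanced cycles translates into the same logic for the matroid.

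## 3. Four unbalanced cycles

The first lemma is essentially due to Zaslavsky [18].

**Lemma 3.1.** *Suppose M has a representation whose graph G is connected, is unbalanced, and has three blocking vertices x, y, z. Then M is a direct sum of three non-empty graphic matroids.*

*Proof.* Suppose a component K of G − {x,y,z} is adjacent to all of x, y, z. Take a spanning tree of K and one edge from K to each of x, y, z. For every other component, add a spanning tree and one edge to {x,y,z}. Each fundamental cycle of the resulting spanning tree of G misses one of x, y, z, and so is balanced. This contradicts (R2).

Hence each component is adjacent to at most two of x, y, z. We can therefore partition E into sets E_x, E_y, E_z, where E_w avoids w and no vertex outside {x,y,z} is shared. These sets are balanced. Each is non-empty, since it contains an arc of any unbalanced cycle. Their ranks sum to at most Σ(|V(E_w)| − 1) ≤ |V(G)| = r(M). ∎

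**Lemma 3.2.** *An unbalanced biased graph with at most two blocking vertices has unbalanced cycles C₁, …, C₄, not necessarily distinct, with at most two vertices common to all four.*

*Proof.* We may assume that any two unbalanced cycles share at least three vertices, and that no theta has three unbalanced cycles. By the second assumption and [17, Theorem 6], there is an edge set Σ such that a cycle is unbalanced exactly when it has an odd number of edges in Σ. Call an edge set odd or even according to this parity. Sums of edge sets are taken modulo 2.

Fix an odd cycle C and a non-blocking vertex v of C. Some odd cycle C′ avoids v. It is an edge-disjoint union of edges of C − v and of *ears*: paths outside E(C) that meet C exactly in their two ends. Close each ear with a subpath of C − v. The resulting cycles sum to C′, because the path C − v contains no cycle. So one of them is odd. Let P_v be its ear, and let A_v be the other arc of C between the ends of P_v. Then v is interior to A_v, and P_v + A_v is even.

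Regard the interiors of the arcs A_v as open subsets of a circle, and take a minimal subfamily with the same union. No point lies in three members, and no member contains another. Each member therefore meets at most two others, one at each end. So the subfamily splits into three classes, each consisting of disjoint open arcs.

For each class, C + Σ(P_v + A_v) is an odd member of the cycle space, where the sum is over that class. It has no edge at an interior vertex of any arc in the class. It therefore contains an odd cycle avoiding all those vertices. Every vertex common to C and these three cycles is blocking. ∎

**Proof of Theorem A for lifted-graphic matroids.** Given parameters C₁, …, C₄, S₁, S₂, let 𝓓 consist of S₁, S₂ and all cocircuits that are disjoint from at least one C_i. Call X *acyclic* if every non-empty subset of X meets some member of 𝓓 in exactly one element.

Our sentence says that either M is graphic, or there are parameters such that:

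- the acyclic sets are the independent sets of a graphic matroid N;
- every circuit of M is a union of circuits of N;
- some basis of M consists of a basis of N and one further element.

These conditions make N an elementary quotient of M [16, Section 7.3], so M is lifted-graphic.

Conversely, let M be non-graphic and represented with 𝓕 = ∅. We may assume G is connected, since identifying one vertex from each component does not change the rank function. Lemmas 3.1 and 3.2 give unbalanced cycles C₁, …, C₄ with at most two common vertices. Let S₁ and S₂ be the sets of non-loop edges at those vertices, using empty sets if there are fewer than two.

The rank formula gives M/C_i = M(G)/C_i. So the cocircuits disjoint from C_i are exactly the bonds of G disjoint from C_i. Every member of 𝓓 is thus an edge cut, and no cycle meets it exactly once.

A non-empty forest has a leaf v. The non-loop edges at v either form some S_j or form a disjoint union of bonds avoiding some C_i. Hence the forest meets some member of 𝓓 exactly once. The acyclic sets are therefore the forests, and N = M(G) satisfies the sentence. ∎

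## 4. Reconstructing the graph

**Theorem 4.1.** *There is an MSO formula Star(X), with parameters, having the following property. Let M be 3-connected with at least four elements. Let (G,𝓑,𝓛,𝓕) be any representation of M in which either 𝓛 = ∅ or 𝓕 contains two vertex-disjoint cycles. Then, for some values of the parameters, Star defines exactly the stars of G.*

The classical way to recognise stars is as complements of connected hyperplanes. This was used for bicircular matroids in [12]. For general representations it fails in both directions. We exclude false stars by making the hyperplane contain a chosen unbalanced cycle. We recover missing stars using a definable family of auxiliary cycles.

By (R3), G = (V,E) is connected. Until the final paragraph of this section, assume |V| ≥ 3 and fix a cycle C₀ ∈ 𝓕. Then r(M) = |V|. Also, M is simple and its cocircuits have at least three elements. By (R1), each star contains a cocircuit.

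The graph G − v is connected for every vertex v. Otherwise E splits into two sets that share only v and each contain a star, and these form a 2-separation by (R1). It follows from the rank formula that E(G − v) is a hyperplane whenever v ∉ V(C₀).

Call v ∉ V(C₀) *exceptional* if C₀ is a loop and v is a blocking vertex of G∖C₀. When C₀ is a loop, M∖C₀ is connected and has rank |V|. So Lemma 3.1 shows that there are at most two exceptional vertices. Call all other vertices outside C₀ *ordinary*.

### Pockets and petals

Let v be ordinary. A *pocket at v* is the vertex set I of a component of G − {u,v}, for some vertex u ≠ v, such that:

- I is disjoint from V(C₀);
- the edges of G − v with an end in I form a balanced set.

We call u the *gate*. The neighbours of I outside I are exactly u and v. A cycle that meets I and avoids v lies within I ∪ {u}. Hence:

**(P)** Every unbalanced cycle meeting a pocket at v contains v.

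A *petal* of the pocket is a non-loop unbalanced cycle through v whose other vertices lie in I.

**Lemma 4.2.** *There is a family 𝓟 of unbalanced cycles, each vertex-disjoint from C₀, such that 𝓟 contains a petal of every pocket and the union of 𝓟 contains no further cycles.*

*Proof.* We establish three facts.

*(a) Every pocket has a petal.* Let I be a pocket at v with gate u, and let Y be the set of all edges with an end in I. Take a spanning tree of G[I], and add one edge to u and one edge to v. Each fundamental cycle in Y avoids u or v. If there is no petal, all these cycles are balanced, so r(Y) = |I| + 1. Since r(E − Y) ≤ |V| − |I|, we get λ(Y) ≤ 1. But Y contains a star, and E − Y contains a cocircuit because r(Y) < |V|. This contradicts 3-connectivity.

*(b) Distinct inclusion-minimal pockets at v are disjoint.* Let I and I′ be intersecting pockets at v, with gates u and u′. If u′ ∉ I, then I is connected in G − {u′,v}, so I ⊆ I′. Similarly, u ∉ I′ implies I′ ⊆ I. In the remaining case, I ∪ I′ has no outside neighbour in the connected graph G − v. This is impossible, as I ∪ I′ avoids C₀.

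*(c) Let I and I′ be pockets at distinct vertices v and v′, with petals C and C′. If C and C′ share a vertex, then C is also a petal of I′.*

A common vertex lies in I or I′. If it lies in I, then (P) puts v on C′, so v ∈ I′. Then C meets I′, so (P) puts v′ on C, and v′ ∈ I. The other case is symmetric. In either case, both cycles contain v and v′, with v ∈ I′ and v′ ∈ I.

Let u and u′ be the gates, and suppose u′ ∈ I. Then u is the only possible outside neighbour of I ∪ I′, so V = I ∪ I′ ∪ {u}. Thus C₀ is a loop at u, and u ∉ I′. The outside neighbours u′ and v′ of I′ lie in I, so u has no neighbour in I′. Every component of G − {u,v} contains a neighbour of u, so I is the only component. By (P), an unbalanced cycle avoiding v must be a loop at u. Since M is simple, that loop is C₀. This makes v exceptional, a contradiction.

Hence u′ ∉ I. Also u′ ≠ v, since v ∈ I′. The path C − v′ therefore contains v ∈ I′ and avoids u′ and v′, so it lies in I′. This proves (c).

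Now go through the minimal pockets at all ordinary vertices. Whenever the current pocket has no petal in 𝓟, add one, and call the vertex at which the pocket lies its *centre*. By (b) and (c), two chosen cycles are vertex-disjoint or meet only in a common centre. So their union has no further cycles. Every pocket at v contains a minimal pocket at v, and hence has a petal in 𝓟. ∎

The members of 𝓟 are disjoint from C₀, so they belong to 𝓕.

**Lemma 4.3.** *A fixed MSO formula defines 𝓟 from C₀ and four further parameters.*

*Proof.* Extend C₀ ∪ ⋃𝓟 to a connected subgraph K without creating more cycles. For C ∈ 𝓟, all minimal C₀–C paths in K use edges from the same sequence of members of 𝓟. Call the length of this sequence the *depth* of C. The cycles in the sequence have depths 0, 1, 2, …, in order.

For i = 0, 1, let 𝓟_i consist of the cycles whose depth is congruent to i modulo 2. Form K_i by deleting one edge of each member of 𝓟_{1−i} from K. Our parameters are J_i = ⋃𝓟_i and T_i = K_i − J_i − C₀. Note that T_i is the set of bridges of K_i.

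The circuits Z with C₀ ⊆ Z ⊆ K_i are exactly the handcuffs C₀ ∪ P ∪ C, where C ∈ 𝓟_i and P is a minimal C₀–C path in K_i. The set t(C) = Z ∩ T_i depends only on C. If P uses an edge of C′ ∈ 𝓟_i, then by parity it later uses an edge of a member of 𝓟_{1−i}. Thus t(C′) ⊊ t(C).

Fix an edge d of a cycle C′ ∈ 𝓟_i, and consider the circuits Z with C₀ ∪ {d} ⊆ Z ⊆ K_i. Those for which Z ∩ T_i is inclusion-minimal are exactly the handcuffs with cycles C₀ and C′. An edge of J_i belongs to all of them if and only if it lies in C′, because the path can take either arc of each cycle that it traverses. This defines C′ from d in MSO. ∎

### Recognising stars

A *stem* is a set Z − (C₀ ∪ C), where C ∈ 𝓟 and Z is a circuit of M containing C₀ ∪ C. The stems are definable by Lemma 4.3. They are exactly the minimal paths of G from C₀ to a member of 𝓟.

Call a hyperplane H *accepted* if C₀ ⊆ H and every component of the matroid M|H either meets C₀ or meets a stem contained in H. This is an MSO condition.

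**Lemma 4.4.** *The complement of each accepted hyperplane is a star. If v is ordinary, then E(G − v) is accepted.*

*Proof.* Let H be accepted. By (R3), each component of M|H lies in one component of G[H]. Stems are paths attached to C₀, so G[H] is connected. By (R1), |V(H)| = r(H) = |V| − 1. Hence H ⊆ E(G − v) for some v. Equality holds because E(G − v) is not spanning.

Now let v be ordinary and let H = E(G − v). Consider the blocks of G − v, counting loops and bridges as blocks.

Suppose a block β contains an unbalanced cycle C. Each edge e ∈ β − C lies on an ear of C. The resulting theta contains a circuit through e that shares an edge with C. If C₀ ⊆ β, take C = C₀. Otherwise C and C₀ lie together in a handcuff in H, and this handcuff is a circuit because C₀ ∈ 𝓕. In both cases, every edge of β lies in a component of M|H that meets C₀.

Suppose instead that β is balanced. Then β lies in a single component of M|H. Let u be the vertex at which paths from C₀ enter β, and let I be the vertex set of the component of G − {u,v} containing β − u. Then I avoids C₀, and all edges from u to I belong to β. So every path in G − v from C₀ to I uses an edge of β.

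If I is a pocket, it has a petal C ∈ 𝓟. A minimal path in G − v from C₀ to C − v is then a stem in H that meets β.

If I is not a pocket, some unbalanced cycle of G − v meets I. This cycle avoids u, since otherwise it would lie in β. So it lies within I. A loose handcuff in H containing this cycle and C₀ is a circuit meeting both β and C₀. ∎

**Proof of Theorem 4.1.** If |V| ≤ 2, supply the stars as parameters. If G is balanced, it is a 3-connected graph, and its stars are the complements of the connected hyperplanes. Otherwise 𝓕 contains four cycles, not necessarily distinct, with at most two common vertices. This follows from Lemmas 3.1 and 3.2 when 𝓛 = ∅, and from the hypothesis in the other case. Apply Lemma 4.4 with each of these cycles as C₀. This defines only stars, and misses at most 2 + 4·2 = 10 of them. Supply those as parameters. Further parameters select which case applies. ∎

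## 5. Two-sums

Let 𝓒 be either the class of all biased graphs or the class of Γ-gainable biased graphs for a non-trivial group Γ. Call a pair (M,J), with J ⊆ E(M), *realisable* if M = F(Ω) for some Ω ∈ 𝓒 in which all elements of J are joints. Minors of F(Ω) are represented by minors of Ω [19]. These minors stay in 𝓒, and a surviving joint stays a joint unless it becomes a matroid loop.

Let M be connected and let (X,Y) be a partition of E with λ(X) = 1. Then M = M_X ⊕₂ M_Y, with basepoint p. We allow |X| = 1, in which case M_X = U₁,₂. We use these standard facts [16, Sections 7.1 and 8.3]:

- M_X is connected, and M_X∖p = M|X.
- Its circuits through p are the sets (Z ∩ X) ∪ {p}, where Z is a circuit of M meeting both sides.
- For every f ∈ Y, it is a minor of M on X ∪ {f}, with f in the role of p.
- M is graphic if and only if M_X and M_Y are both graphic.

Two standard graph operations produce 2-sums (compare [3, 9]).

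**Substitution.** Let p be an edge of a representation, and let M(H) be a connected graphic matroid in which p has distinct ends s and t. Replace the edge p by H∖p, attaching s and t to its ends. If p was a joint, this identifies s with t. Cycles of H∖p are declared balanced. A cycle using an s–t path of H∖p gets the class of the corresponding cycle through p. A circuit of the new representation that uses both old and new edges uses exactly an s–t path of H∖p. So the new representation gives the 2-sum with M(H). Gains are preserved: give the gain of p to every edge of H∖p leaving s, and give gain 1 to its other edges.

**Gluing.** If p is a joint in each of two members of 𝓒, identify the two vertices carrying p and delete p. The result is in 𝓒, and its frame matroid is the 2-sum.

When 𝓒 is the class of all biased graphs, the next lemma is essentially the 2-sum theorem of DeVos, Funk and Pivotto [9]. We give a proof that also preserves gains.

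**Lemma 5.1.** *Let M = F(Ω) be connected, with Ω ∈ 𝓒, and let (X,Y) be a partition with λ(X) = 1. Let J be the set of joints in X. If Y contains a joint, or if M_Y is not graphic, then (M_X, J ∪ {p}) is realisable.*

*Proof.* If f ∈ Y is a joint, take the minor on X ∪ {f}. So assume M_Y is not graphic, and use induction on |E|. The biased graph Ω is connected and unbalanced. We may assume |X| ≥ 2, since two joints at one vertex represent U₁,₂.

Call the vertices in V(X) ∩ V(Y) *shared*. As M is connected, a balanced component K of G[X] or G[Y] has at least two shared vertices. Suppose it has exactly two.

If |K| ≥ 2, reduce K to a single edge by deletion and contraction. By (R2), the bias of a cycle passing through K does not depend on its route through K. So M, and the summand containing K, are recovered by a 2-sum with a graphic matroid. Induction and substitution finish this case.

If K = {e}, then {e,p} is a series pair in the summand containing e. Apply induction to Ω/e. If e ∈ Y, we are done. If e ∈ X, let w be the vertex carrying the joint p in the resulting representation. Add a pendant edge e = ww′ and move p to w′.

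We may now assume that every balanced component has at least three shared vertices. Let s be the number of shared vertices. Let b and n be the total numbers of balanced and unbalanced components of G[X] and G[Y]. Then 1 = λ(X) = s − b and 2s ≥ 3b + n, so b + n ≤ 2. Thus both sides are connected and equality holds throughout. Either both sides are unbalanced and s = 1, or both are balanced and s = 3.

If s = 1, then Ω[X] with a joint p at the shared vertex represents M_X, as required.

Suppose s = 3, so J = ∅. Let x, y, z be the shared vertices. For X′ ⊆ X, let k be the number of classes of {x,y,z} under connection by paths in X′. Then

r(X′) + r(Y) − r(X′ ∪ Y) = 3 − k − ε(X′ ∪ Y).  (1)

The left side is at most 1. It equals 1 exactly when X′ spans p in M_X. So X′ spans p if k = 1, and does not if k = 3.

If k = 2, let P ⊆ X′ be a path joining two shared vertices. Extending P to a maximal forest of X′ and using (R2), we see that X′ ∪ Y is balanced if and only if P ∪ Y is. Call a pair of shared vertices *good* if X has a path P joining them, avoiding the third, with P ∪ Y balanced. Taking X′ = P ∪ P′ shows that the choice of path does not matter. So when k = 2, the set X′ spans p exactly when the joined pair is good.

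At most one pair is good. Suppose {x,y} and {y,z} both are. Take an x–y path in X avoiding z. Follow a z–y path in X avoiding x until it first meets that path. The union is a tree T in which x and z are leaves. Removing their two leaf edges from T ∪ Y leaves a balanced set, and by goodness this set spans both edges. So T ∪ Y is balanced, and the right side of (1) is 2, a contradiction.

Name the vertices so that {x,y} is the good pair, if there is one. In G[X], give a gain g ≠ 1 to all edges leaving x and gain 1 to all other edges. Then identify x with y. As in substitution at a joint, the frame matroid is still M|X. Its unbalanced cycles are the former x–y paths. Add a joint p at the identified vertex if {x,y} is good, and at z otherwise.

In the first case X′ spans p exactly when it joins x to y. In the second it spans p exactly when it joins all of x, y, z. In both cases we have represented M_X. ∎

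Let M be connected, and let (A₁, …, A_k) be a partition of E with k ≥ 3 and λ(A_i) = 1 for all i. Splitting off each A_i leaves a matroid on k basepoints, which we call a *torso*. Its circuits are the sets of parts met by those circuits of M that are not contained in one part. It occurs as a minor of M on any transversal of the partition.

Given J ⊆ E, call a set A with λ(A) = 1 *heavy* if A meets J or M_A is not graphic.

**Proposition 5.2.** *Let M be connected with at least three elements. Then (M,J) is realisable if and only if (N,J_N) is realisable for every 3-connected torso N, where J_N is the set of basepoints of heavy parts.*

*Proof.* For necessity, split off the parts one at a time. Use Lemma 5.1 for heavy parts and take minors for the others.

For sufficiency, use induction on |E|. A 3-connected matroid is its own torso. Otherwise take a 2-separation (X,Y). In M_X, mark the elements of J ∩ X, and also mark p if Y is heavy. Mark M_Y symmetrically.

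Replacing p by Y turns each torso of M_X into a torso of M with the same heavy parts. The same holds for M_Y. By induction, both marked summands are realisable. If X and Y are both heavy, glue the two representations. If, say, Y is not heavy, substitute a graph for M_Y into the representation of M_X. ∎

**Lemma 5.3.** *MSO can quantify over the 3-connected torsos of a connected matroid, interpret each torso, and identify the parts A for which M_A is not graphic.*

*Proof.* If k = 3, quantify over the three parts and a transversal. If k ≥ 4, quantify over a transversal R alone. We claim that the part containing e ∈ R is the union of all sets A with λ(A) = 1 and A ∩ R = {e}.

The part itself is such a set. Suppose another such set A contains an element x of the part containing f, where f ∈ R − {e}. Then {e,x} is 2-separating in the copy of the torso on (R − {f}) ∪ {x}. This contradicts 3-connectivity and proves the claim.

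We can check in MSO that the sets defined from a given R form a partition with λ = 1 on each part. The circuits of the torso, and of each M_A, are then definable by the descriptions above. ∎

## 6. Proofs of Theorems A and B

**Frame matroids.** Matroids with at most two elements are graphic. For every larger component, and every 3-connected torso N of that component, our sentence asserts that there is a connected graph G on E(N) such that:

1. the cycles of G that are circuits of N make G into a biased graph Ω;
2. the circuits of N are exactly those of F(Ω);
3. the basepoint of every part A with M_A non-graphic is a joint.

The graph is specified by parameters for Star or, if it has at most three vertices, by listing its stars. By Theorem 4.1, this covers every frame representation of N. Proposition 5.2, with J = ∅, shows that the sentence defines the frame matroids.

**Quasi-graphic matroids.** First let N be 3-connected and quasi-graphic, but not lifted-graphic. In any representation, 𝓕 contains two vertex-disjoint cycles. Otherwise we could move all of 𝓕 into 𝓛 without changing the circuits. So Theorem 4.1 defines G.

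Let 𝓛′ consist of the cycles that lie in a circuit which is disconnected in G. Let 𝓕′ consist of the other unbalanced cycles. A cycle of 𝓛 − 𝓛′ meets every unbalanced cycle, so (G,𝓑,𝓛′,𝓕′) also represents N. All of this data is definable, and MSO can check that it is a representation of N. Together with Section 3, this defines the 3-connected quasi-graphic matroids.

Bowler, Funk and Slilaty [3, Section 4] proved the following. A connected quasi-graphic matroid that is neither frame nor lifted-graphic is obtained from a single 3-connected quasi-graphic matroid by zero or more 2-sums with graphic matroids. Conversely, substitution shows that all such 2-sums are quasi-graphic.

So our sentence says that each component is frame, or is lifted-graphic, or has a 3-connected quasi-graphic torso with M_A graphic for every part A. This completes the proof of Theorem A. ∎

**Proof of Theorem B(1).** If Γ is trivial, both classes are definable. Assume Γ is non-trivial. If Γ-gainability is definable, add the condition "Ω is Γ-gainable" to the sentence for frame matroids. By Proposition 5.2, the result defines 𝓜(Γ).

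Conversely, suppose 𝓜(Γ) is definable. Gainability is unaffected by loops and can be tested on each component. So consider a connected loopless biased graph Ω with at least one edge. Add a joint p_v at each vertex v to get Ω°. Let M⁺ be obtained from F(Ω°) by a 2-sum with U₂,₄ at every p_v.

The matroid U₂,₄ is represented by an unbalanced digon with a joint at each end. So if Ω is Γ-gainable, gluing shows that M⁺ ∈ 𝓜(Γ).

If M⁺ ∈ 𝓜(Γ), repeated use of Lemma 5.1 gives a Γ-gainable representation of F(Ω°) in which every p_v is a joint. These joints form a basis, so there is exactly one at each vertex. For an edge e = uv of Ω, the circuit {p_u, e, p_v} forces e to join the corresponding vertices. The representation is therefore Ω°, and Ω is Γ-gainable.

The ground set of M⁺ consists of E(Ω) and three copies of V(Ω), and its circuits are MSO-definable in Ω. So the sentence for 𝓜(Γ) translates into a sentence for Γ-gainability. ∎

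**Proof of Theorem B(2).** We define gainability over F^[N]. As in [8], choose a rooted depth-first spanning forest, and orient each edge from ancestor to descendant. A labelling σ: E → F is a partition of E into |F| sets. A cycle C has product 1 if and only if there is a map π: V(C) → F with π(w) = π(u)σ(e) for every edge e of C oriented from u to w. This is an MSO condition.

The sentence says that there is σ₀: E → F/N with the following property. For every unbalanced cycle C, some lift σ: E → F of σ₀ gives product 1 to all balanced cycles but not to C.

The coordinates of a gain function over F^[N] provide such lifts. Conversely, choose one lift for each unbalanced cycle and use these lifts as coordinates, repeating the last one forever. If there is no unbalanced cycle, use trivial gains. ∎

## 7. Infinite groups

A group is *uniformly locally finite* if, for each k, its k-generated subgroups have bounded finite order.

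An *extension* of a finite group F is an embedding of F into a finite group that embeds in Γ. Two extensions are *convivial* if their target groups have embeddings into Γ that agree on F. They are *twins* if they are convivial with the same extensions. We use the two main results of [11] in the following form.

**Theorem 7.1 (Funk, Matthews and Mayhew).** *If 𝓜(Γ) is CMSO-definable, then Γ is uniformly locally finite, and the extensions of each finite subgroup fall into finitely many twin classes.*

### A new obstruction

**Proposition 7.2.** *Suppose Γ has a subgroup Δ that is not virtually abelian and has finite derived subgroup. Then 𝓜(Γ) is not CMSO-definable.*

*Proof.* Suppose it is. Then Γ is uniformly locally finite, and Γ-gainability is CMSO-definable by Theorem B(1).

*Choosing elements.* Replace Δ by the centraliser in Δ of its derived subgroup. This has finite index, so we may assume Z = [Δ,Δ] is finite and central. Centralisers of elements have finite index in Δ, and no finite-index subgroup is abelian. Also Δ/Z is residually finite, being abelian of finite exponent.

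We can therefore choose non-commuting pairs (u_i,v_i) recursively. Each pair is taken from a finite-index subgroup that centralises the earlier pairs and meets the group generated by Z and those pairs exactly in Z. The images of the groups ⟨u_i,v_i⟩ in Δ/Z then generate their direct sum. Pass to a subsequence on which [u_i,v_i] = z and the order of u_iZ are constant.

Put a_i = u_{2i−1}u_{2i} and b_i = v_{2i}. Then [a_i,b_i] = z ≠ 1, and all other pairs of these elements commute. The images of ⟨a₁,a₂,…⟩ and ⟨b₁,b₂,…⟩ in Δ/Z meet trivially. Indeed, a_i^k Z = b_i^l Z forces u_{2i−1}^k ∈ Z, and hence a_i^k ∈ Z.

Write x_i = a_{2i−1}, x′_i = a_{2i}, y_i = b_{2i−1} and y′_i = b_{2i}. Define the finite groups

H_m = ⟨Z, y₁, x_i, x′_i : i ≤ m⟩ and K_m = ⟨Z, y_i, y′_i : i ≤ m⟩.

Their intersection D = ⟨Z,y₁⟩ does not depend on m. In each row of the table, X ≤ H_m and Y ≤ K_m commute elementwise. Indices run up to m unless restricted.

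| Row | Generators of X | Generators of Y |
|---|---|---|
| 1 | x_i | y′_j |
| 2 | x′_i | y_j |
| 3 | x_i x′_i | y_j (y′_j)⁻¹ |
| 4 | x_i x′_{i+1} for i < m | y_j (y′_{j+1})⁻¹ for j < m |
| 5 | x_m | y_j for j < m |

*A gain graph.* Take two triangles and five squares, all disjoint and cyclically oriented. Assign H_m to the sides of the first triangle and K_m to the sides of the second. For each row of the table, assign X, Y, X, Y to the successive sides of one square. Replace each side by parallel edges, one labelled by each element of its group. Finally add two apex vertices, each joined to the other 26 vertices by edges labelled 1. Call the result Ω_m.

The edges of the second triangle and of the Y-sides are *right* edges. All others are *left* edges.

A path or cycle avoiding the apices has gain xy, where x is a product of left labels, y is a product of right labels, and x and y commute. A cycle through the apices contains at most two such paths, and its gain (xy)(x̃ỹ) is conjugate to (xx̃)(ỹy). So the gain of every cycle is conjugate to hk, where h is a word in its left labels and k is a word in its right labels. The two words depend only on the vertex sequence of the cycle. Hence

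the cycle is balanced if and only if h = d and k = d⁻¹ for some d ∈ D.  (2)

Let L_m be the relational structure on the left edges that records their ends and, for each vertex sequence and each d ∈ D, the tuples for which h = d. Define R_m on the right edges in the same way. The signatures are finite and independent of m. By (2), the statement "this is a Γ-gainable biased graph" translates into a fixed CMSO sentence about the disjoint union L_m ⊔ R_m.

By the Feferman–Vaught theorem for CMSO [7], the truth of this sentence in a disjoint union depends only on the classes of the two structures under an equivalence relation of finite index. So for some m < n it holds in L_m ⊔ R_n. Thus the graph with the left edges of Ω_m and the right edges of Ω_n, with balance given by (2), has a Γ-gain function.

*The contradiction.* The apex edges form a balanced subgraph, so we may switch to give them gain 1. Every edge labelled 1 then has gain 1. The balanced triangles and unbalanced digons show that the gains on the two triangles are given by injective homomorphisms θ: H_m → Γ and θ′: K_n → Γ.

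Any two disjoint non-apex edges can be compared using a six-edge cycle through both apices. It follows that θ gives the gains of all left edges, that θ′ gives the gains of all right edges, and that θ and θ′ agree on D. The squares show that θ(X) commutes with θ′(Y) in each row, where X is formed with m and Y with n.

Use the same letters for the images in Γ. By rows 1 and 2, every unprimed generator commutes with every primed generator. Thus

[xx′, y(y′)⁻¹] = [x,y][x′,(y′)⁻¹]

for generators x, x′, y, y′ of the indicated kinds. For i < m, row 4 now shows that x_i and y_i commute if and only if x′_{i+1} and y′_{i+1} do. By row 3, this holds if and only if x_{i+1} and y_{i+1} commute. Since m < n, row 5 says that x_m and y_m commute.

Therefore θ(x₁) commutes with θ′(y₁) = θ(y₁). This contradicts the injectivity of θ. ∎

### The classification

Call a finite or countable structure *ω-categorical* if its automorphism group has finitely many orbits on k-tuples for each k. By the Ryll-Nardzewski theorem, this agrees with the usual definition. The next lemma is a standard existential-closure argument. A similar link between MSO and ω-categoricity appears in [2].

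**Lemma 7.3.** *If Γ satisfies the conclusions of Theorem 7.1, then there is a locally finite ω-categorical group Λ with the same finite subgroups as Γ, up to isomorphism.*

*Proof.* Build a chain G₁ ≤ G₂ ≤ ⋯ of finite groups, each embeddable in Γ. At stage n, consider one extension ψ of a subgroup F ≤ G_n. If ψ is convivial with the inclusion F → G_n, let G_{n+1} be generated by the two images in Γ. Otherwise let G_{n+1} = G_n. Arrange that every extension of every subgroup in the chain is eventually considered, and let Λ be the union. The case F = 1 shows that Λ has the required finite subgroups.

For an embedding ι: F → Λ, let R(ι) be the set of extensions ψ: F → H that are *realised*, meaning that jψ = ι for some embedding j: H → Λ. By construction,

ψ ∈ R(ι) if and only if ψ is convivial with every member of R(ι).  (3)

So R(ι) is a union of twin classes, and for each F it has finitely many possible values.

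Suppose R(ι) = R(ι′), and let ι₁ extend ι to a larger finite group. Choose a finite subgroup S ≤ Λ containing the image of ι₁ and a realisation of one member of each twin class in R(ι₁). The extension ι: F → S belongs to R(ι′), so some embedding j: S → Λ satisfies jι = ι′. Then R(jι₁) ⊇ R(ι₁), and equality follows from (3).

A back-and-forth argument now gives an automorphism carrying ι to ι′. Together with uniform local finiteness, this gives finitely many orbits on k-tuples. ∎

Conversely, an ω-categorical group satisfies the conclusions of Theorem 7.1. It is uniformly locally finite, and the twin class of an extension is determined by the orbits of embeddings of F over which it is realised.

For an odd prime p, the countably infinite extraspecial group of exponent p is ω-categorical [10]. Its derived subgroup has order p, and it is not virtually abelian. Proposition 7.2 therefore shows that the two necessary conditions of [11] are not sufficient.

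**Proof of Theorem C.** For a locally finite group Γ, the class 𝓜(Γ) depends only on the finite subgroups of Γ. The group B^(ℕ) ⋊ H has the same finite subgroups as the locally finite fibre power (B ⋊ H)^[B]. So (3) implies (1) by Theorem B(2). Clearly (1) implies (2).

Assume (2). By Proposition 7.2, Γ is virtually abelian. Let Λ be given by Lemma 7.3. Its finite subgroups have abelian normal subgroups of bounded index. By compactness, Λ has an abelian normal subgroup A₀ of finite index.

Let W be the characteristic subgroup of Λ consisting of the elements whose centralisers have finite index. It is generated by A₀ and finitely many such elements. So its centre A is a characteristic abelian subgroup of finite index in Λ.

Fix a finite transversal T of A in Λ. The automorphisms fixing T pointwise have finitely many orbits on each A^k, and they preserve the action of Λ/A on A. Hence A is an ω-categorical module over the finite ring (ℤ/eℤ)[Λ/A], where e is the exponent of A.

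Baur's theorem [1] states that a countable ω-categorical module over a countable ring is a direct sum of copies of finitely many finite modules. (For its application to virtually abelian groups, compare [6].) Thus A = B₀ ⊕ B^(ℕ) for finite modules B₀ and B, either of which may be zero.

Choose k so that A₁ = B₀ ⊕ B^k contains the finite group ⟨T⟩ ∩ A, and put H = ⟨T⟩A₁. Then H is finite, HA = Λ, and H ∩ A = A₁. The remaining copies of B form a normal complement to H. Therefore Λ ≅ B^(ℕ) ⋊ H, which proves (3). ∎

Finally, an abelian group of finite exponent is a direct sum of cyclic groups of finitely many isomorphism types. It satisfies (3): let H collect the types of finite multiplicity, and let B contain one copy of each other type. An abelian group of infinite exponent fails Theorem 7.1. This proves the abelian criterion stated in the introduction.
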